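\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts, stmaryrd}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\llbracket #1 \rrbracket}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\HH}{\operatorname{HH}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Rulings and Smooth Surfaces in Stein Traces]{Rulings,
Representations, and Smooth Surfaces in Stein Traces}
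\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the smooth topology of a Stein $4$-manifold constrains
  the rulings and the contact homology of the Legendrian link from
  which it is built. If a homologically essential smooth surface has
  the genus and self-intersection of a Lagrangian, then a parallel copy
  of the link has an oriented ruling. For a knot, it follows that the
  contact homology DGA has a finite-dimensional representation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Legendrian link in the standard contact $\rr^3$ has two closely
related non-classical invariants: the differential graded algebra of
Chekanov and Eliashberg \cite{Ch}, and the rulings of Chekanov--Pushkar
\cite{CP} and Fuchs \cite{Fu}. The DGA has an augmentation exactly when
the front has a ruling \cite{Fu,FI,Sa}, and Ng and Sabloff \cite{NS}
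refined this to a formula for the number of augmentations. Higher
dimensional representations of the DGA correspond in the same way to
rulings of satellites \cite{NR,LR}.

Ng and Sabloff also conjectured that the count of ungraded rulings is
determined by the smooth knot type and the Thurston--Bennequin number.
Rutherford \cite{Ru} proved this, as well as the analogous statement
for oriented rulings, by finding these counts inside the Kauffman and
HOMFLY polynomials. The smooth type and the Thurston--Bennequin number
are exactly the data of a Kirby diagram for the Stein $4$-manifold
obtained by attaching handles along the link. One may therefore ask
whether the smooth $4$-manifold itself, with the diagram forgotten,
knows anything about rulings and contact homology. Closed surfaces
provide a test. An exact Lagrangian yields a finite-dimensional module
over the DGA, by Floer theory and the surgery formula \cite{BEE}. Does a
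smooth surface with the same genus and self-intersection already force
such a module to exist? Rutherford's theorem does not apply, since the
surface may cross each handle many times in both directions.

In this paper, we answer this question in the affirmative. Such a
surface forces a parallel copy of the link to have an oriented ruling
(Theorem~\ref{thm:main}), and so, for a knot, it forces the DGA to have
a finite-dimensional representation (Corollary~\ref{cor:rep}). Read in
the other direction, this makes the adjunction inequality for Stein
surfaces \cite{LM,AM} strict whenever these rulings are absent. The
main tool is a Morton--Franks--Williams inequality for closed surfaces
in arbitrary $2$-handlebodies (Theorem~\ref{thm:mfw}), stated in terms
of Khovanov--Rozansky homology \cite{KR} of large rank.

The closest earlier work concerns skein lasagna modules \cite{MWW1}.
Manolescu and Neithalath \cite{MN} computed these for $2$-handlebodies
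from cables of the attaching link. Ren and Willis \cite{ReW} and
Morrison, Walker and Wedrich \cite{MWW2} derived genus bounds from them,
extending the method of \cite{Ra,Lo,Wu2}; the bounds of Ren and Willis
are sharp for non-positively framed traces of positive knots. We borrow
both the use of cables and this way of detecting surfaces. We need to
work at chain level, however, and for this we adapt the derived
horizontal trace of Gorsky, Hogancamp and Wedrich \cite{GHW}.

\section{Main Results}
\label{sec:results}

We first fix terminology. Let $\Lambda=\Lambda_1\cup\dots\cup
\Lambda_\ell$ be an oriented Legendrian link in $\rr^3\subset\partial
B^4$. Its \textbf{Stein trace} $X_\Lambda$ is obtained by attaching a
$2$-handle to $B^4$ along each $\Lambda_i$ with framing
$\tb(\Lambda_i)-1$; see \cite{Go}. The handles identify
$H_2(X_\Lambda)$ with $\zz^\ell$. For a class $\alpha$ we write
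$\alpha\cdot\alpha$ for its self-intersection, and we set
$\|\alpha\|^2=\sum\alpha_i^2$ and $r(\alpha)=\sum\alpha_i\,
r(\Lambda_i)$, where $r$ is the rotation number. If $\alpha\neq0$ is
represented by a smoothly embedded closed connected oriented surface of
genus $g$, then the adjunction inequality \cite{LM,AM} says that
\begin{equation}
  \label{eq:adj}
  2g-2\;\geq\;\alpha\cdot\alpha+|r(\alpha)|.
\end{equation}
An oriented Lagrangian surface satisfies $2g-2=\alpha\cdot\alpha$.

Consider a vertical line that misses the cusps and crossings of a
front. A \textbf{pairing} on this line matches each rightward strand
with a leftward strand. Two pairs are \textbf{interlaced} if their
points alternate along the line. An \textbf{oriented ruling}, also
called a $2$-graded normal ruling, assigns a pairing to every such
line, subject to the following rules. The two strands at a cusp are
paired with each other, and the two strands at a crossing are not. As
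the line moves, the pairing follows the strands, except at some
crossings called \textbf{switches}, where the pairing of the positions
on the line stays the same. A switch is permitted only if the crossing
is positive and the two pairs involved are not interlaced.

For $m,n\in\zz_{\geq0}^\ell$, the \textbf{copy} $\Lambda(m,n)$ is
formed by replacing $\Lambda_i$ with $m_i+n_i$ small vertical
translates of itself, the top $m_i$ oriented like $\Lambda_i$ and the
others oppositely. If $m-n=\alpha$, then its total invariants are
\begin{equation}
  \label{eq:copy}
  \tb(\Lambda(m,n))=\alpha\cdot\alpha+\|\alpha\|^2,\qquad
  r(\Lambda(m,n))=r(\alpha).
\end{equation}

Our main result is the following.

\begin{thm}
  \label{thm:main}
  Let $\Sigma$ be a closed connected oriented surface of genus $g$,
  smoothly embedded in $X_\Lambda$, whose homology class $\alpha$ is
  nonzero. If $2g-2=\alpha\cdot\alpha$, then some copy $\Lambda(m,n)$
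  with $m-n=\alpha$ has an oriented ruling. When $\Sigma$ is transverse
  to the cocores, we may take $n_i$ to be at most the number of its
  negative intersections with the $i$-th cocore.
\end{thm}

For a knot, let $(\alg,\partial)$ be the contact homology DGA in its
fully noncommutative form \cite{NR,LR}, generated over $\zz$ by the
Reeb chords and an invertible element $t$. Theorem~\ref{thm:main} then
produces representations.

\begin{cor}
  \label{cor:rep}
  Suppose that $\Lambda$ is a knot and that $X_\Lambda$ contains a
  surface as in Theorem~\ref{thm:main}, with $2g-2=\alpha\cdot\alpha$.
  Then, over every finite field, there is a finite-dimensional
  $\zz/2$-graded complex $V$ of Euler characteristic $\alpha$ and a
  unital map of $\zz/2$-graded DGAs $\alg\to\End(V)$. In particular,
  the contact homology of $\Lambda$ is nonzero.
\end{cor}

The hypothesis depends only on the oriented diffeomorphism type of
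$X_\Lambda$, which does not determine $\Lambda$ \cite{CEK}. For example,
it holds if $X_\Lambda$ is diffeomorphic, preserving orientation, to the
Stein trace of any knot with an orientable Lagrangian filling. On the
other hand, if the contact homology of $\Lambda$ vanishes, then every
nonzero class in $X_\Lambda$ has $2g-2>\alpha\cdot\alpha$. In that case
the $(\tb-1)$-shake genus of $\Lambda$ exceeds $(\tb+1)/2$, and no
symplectic form compatible with the orientation of $X_\Lambda$ admits a
homologically essential closed oriented Lagrangian. This goes beyond
\eqref{eq:adj} when $r(\Lambda)=0$. Sivek \cite{Si} showed that contact
homology can vanish even when $\tb$ is maximal.

We next state the estimate behind these results, which involves no
contact geometry. Let $K$ be a framed oriented link with $\ell$
components, and let $X_K$ be its trace. Write $K(m,n)$ for the framed
cable with $m_i$ parallel and $n_i$ antiparallel copies of the $i$-th
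component. Let $K^+$ be $K$ with every framing increased by one.
Finally, let $d_N(L)$ be the lowest quantum degree in which the $\gl_N$
homology of a link $L$ is nonzero. In our conventions, fixed below, the
unknot has $d_N=1-N$ and the positive trefoil has $d_N=N-1$.

\begin{thm}
  \label{thm:mfw}
  Let $\Sigma\subset X_K$ be a smooth closed connected oriented surface
  of genus $g$ and class $\alpha\neq0$. Suppose that it meets the
  $i$-th cocore transversely in $m_i$ positive and $n_i$ negative
  points. Then there is a constant $C$ such that, for all $N\geq2$,
  \[
    \min_{\substack{m'-n'=\alpha\\ n'\leq n}} d_N\bigl(K^+(m',n')\bigr)
    \;\leq\; N\bigl(2g-2+\|\alpha\|^2\bigr)+C .
  \]
\end{thm}

The negative intersections affect only the range of the minimum, and
cost nothing in the leading term. This is what allows the theorem to
be applied to arbitrary surfaces.

We mention two limitations. The converse of Theorem~\ref{thm:main} is
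false: the figure-eight knot with $\tb=-3$ has an oriented ruling, but
every nonzero class in its trace has $\alpha\cdot\alpha\leq-4$. Also, we
do not prove that $t$ can be made to act as a scalar in
Corollary~\ref{cor:rep}. That would be needed to obtain a module over
the wrapped Fukaya category of $X_\Lambda$, and we leave it as a
question.

\section{Proofs}
\label{sec:proofs}

Theorem~\ref{thm:main} comes from comparing two estimates on $d_N$ for
large $N$. After recalling what we need about $\gl_N$ homology, we show
that the absence of a ruling pushes $d_N$ up
(Proposition~\ref{prop:ruling}). We then prove Theorem~\ref{thm:mfw},
which says that a surface holds $d_N$ down.

\subsection{Khovanov--Rozansky complexes}

Fix $N\geq2$ and let $R=\cc[u]$, with $u$ in quantum degree $2N$. We use
the equivariant $\gl_N$ foams of \cite{RoW,ETW}, specialized so that a
dot $x$ on a thin facet, which has degree $2$, satisfies $x^N=u$. We
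define $d_N$ with this theory; setting $u=0$ gives the same number.

Diagrams lie in a horizontal strip. We write $TT'$ for $T$ followed on
the right by $T'$, and $\one$ for a set of horizontal strands. A
\textbf{web} is obtained from a tangle diagram by replacing each
crossing with its oriented smoothing or with the thick edge $B$. The
symbol $q^d$ raises quantum degree by $d$, and bidegrees are written as
(homological, quantum). We use the following facts.

\begin{description}
\item[F1] \cite{RoW,MOY} The state space of a closed web is a graded
  free $R$-module whose graded rank is the MOY polynomial. It is
  multiplicative under disjoint union. If $v,v'$ have the same $2p$
  endpoints, then the module of foams $\Hom(v,v')$ is $q^{p(N-1)}$ times
  the state space of the union of $v'$ with the reflection of $v$. By
  the MOY state sum, the closure of a braid-like web with $p$ strands
  and $k$ thick edges has state space in degrees at least $-p(N-1)-k$.

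\item[F2] \cite{KR,ETW} A tangle diagram $T$ has a complex of webs
  $\br{T}$, in which positive and negative crossings become
  \[
    \sigma=[\,qB\to\one\,],\qquad \nu=[\,\one\to q^{-1}B\,],
  \]
  with $\one$ in homological degree $0$. The two maps are called unzip
  and zip, and the composite $\one\to B\to\one$ is $\pm(x_1-x_2)$. Up to
  homotopy equivalence, $\br{T}$ is invariant under the second and third
  Reidemeister moves, and a positive or negative kink multiplies it by
  $q^{1-N}$ or $q^{N-1}$, respectively. With $w(T)$ the writhe, the
  complex $C(T)=q^{(N-1)w(T)}\br{T}$ is functorial up to homotopy under
  tangle cobordisms. A link cobordism $S$ has bidegree
  $(0,(1-N)\chi(S))$. Dots slide along strands up to homotopy, and
  mirror images have dual complexes.

\item[F3] \cite{Gor,RW,ETW} Set $u=1$, adjoin images of idempotents, and
  call the $N$-th roots of unity \textbf{colors}. The eigenvalues of the
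  dots split every web into colored webs. In these, each thin edge has
  a color, and two distinct colors enter and leave each thick edge. The
  space of foams between two colored webs is one-dimensional if their
  boundary colors agree and is zero otherwise, and its nonzero elements
  are invertible. The complex of a tangle splits according to the
  colorings of its components, and each summand is equivalent to a
  shifted colored web. A cobordism decorated with one color on each
  component induces an isomorphism between the corresponding summands.

\item[F4] \cite[Theorem~1.3]{GW} The \textbf{horizontal trace} is the
  category whose objects are webs with equal left and right ends, viewed
  in an annulus. A morphism from $w$ to $w'$ is a combination of foams
  $wv\to vw'$, modulo moving foams on $v$ from one side to the other. In
  this category $yv\cong vy$. Every braid-like web whose strands all
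  have the same direction is a summand of a sum of shifts of $\one$.
\end{description}

The last statement is proved in \cite{GW} from foam relations that do
not involve $N$, so it holds in our setting.

Given a complex $Y$ for each $N$, we write $Y\succeq\lambda$ if there is
a constant $C$ such that, for all $N$, the homology of $Y$ vanishes in
quantum degrees below $\lambda N-C$. A \textbf{bounded shift} is a shift
of the two gradings by amounts independent of $N$. The condition
$\succeq\lambda$ is preserved by bounded shifts and by cones.

The identity of $B$ defines a chain map $\sigma\to q^2\nu[2]$.
Cancelling $B$ in its cone gives the exact triangle
\begin{equation}
  \label{eq:skein}
  \bigl[\,q^2\one\xrightarrow{\;x_1-x_2\;}\one\,\bigr]
  \longrightarrow\sigma\longrightarrow q^2\nu[2].
\end{equation}
Now rotate this triangle so that the two strands have opposite
horizontal directions. The oriented smoothing becomes the diagram $e$
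that consists of a right cusp followed by a left cusp. Multiplying by
$\nu$ and removing a negative kink, we obtain a map
\begin{equation}
  \label{eq:k}
  k:\one\to\nu\nu
\end{equation}
of bidegree $(2,-2)$, whose cone is an extension of two bounded shifts
of $q^{N-1}e$.

The following estimate is due to Wu \cite{Wu1}.

\begin{lem}
  \label{lem:wu}
  Every Legendrian link satisfies
  $C(\Lambda)\succeq\tb(\Lambda)+|r(\Lambda)|$.
\end{lem}

\begin{proof}
  Apply Bennequin's theorem \cite{Be} to a transverse push-off of
  $\Lambda$ or of its reverse. This presents the underlying link as a
  closed braid with $p$ strands and writhe $p+\tb+|r|$. Now apply F1 to
  each term of its complex.
\end{proof}

\subsection{Fronts without rulings}

In a front, a crossing is positive exactly when its two strands have
the same horizontal direction. A \textbf{generalized front} is obtained
from a front, or from the part of a front on one side of a vertical
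line, by making some of its positive crossings negative. If $D$ is a
closed generalized front with $c$ left cusps, then $\br{D}\succeq-c$.
For a front this is Lemma~\ref{lem:wu}, since $\tb=w-c$, and the general
case follows from \eqref{eq:skein}.

Call $D$ \textbf{null} if $\br{D}\succeq1-c$. There are two simple
sufficient conditions.
\begin{itemize}
\item $D$ is null if it has a \textbf{kink}, meaning that the two
  branches of a cusp immediately cross each other. This crossing is
  negative, and removing it takes out a factor $q^{N-1}$ without
  changing $c$.
\item $D$ is null if it has a \textbf{zigzag}, meaning a crossing-free
  arc from a left cusp to a right cusp that is the lower branch at one
  of them and the upper branch at the other. A planar isotopy then
  cancels the two cusps and lowers $c$ by one.
\end{itemize}

Let $\pi$ be a pairing of directed points on the line $x=0$ of the
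$xz$-plane. Choose generic heights for the points, in their given order.
Join each pair of heights $a,b$ by the arc
\[
  x=(z-a)(z-b),\qquad x\leq0,
\]
treat the vertex of this arc as a left cusp, and make every crossing
negative. We call the result a \textbf{standard diagram} for $\pi$. It
is a generalized front. Two of its arcs cross once if they are
interlaced, and are disjoint otherwise. The part of a standard diagram
to the left of a generic vertical line is a translate of a standard
diagram.

\begin{lem}
  \label{lem:standard}
  Let $E$ be a standard diagram for $\pi$, and let $T$ be a generalized
  front such that $ET$ is closed.
  \begin{enumerate}
  \item[(a)] Whether $ET$ is null depends only on $\pi$ and $T$.
  \item[(b)] If $T$ begins with a right cusp whose strands are not paired
    by $\pi$, then $ET$ is null.
  \end{enumerate}
\end{lem}

\begin{proof}
  We prove both parts by induction on the number of crossings of $E$.
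  Let $c$ be the number of left cusps of $ET$.

  For (a), join two choices of heights by a generic path. The diagram
  changes by planar isotopy, except when three arcs pass through one
  point. On the two sides of such a moment, the closed diagrams are
  $E_0X_1T_0$ and $E_0X_2T_0$. Here $E_0$ is a standard diagram with fewer
  crossings than $E$, the three strands are numbered $1,2,3$, and
  \[
    X_1=\nu_1\nu_2\nu_1,\qquad X_2=\nu_2\nu_1\nu_2 .
  \]
  The three strands lie on different arcs of $E_0$. By (b) for $E_0$, the
  diagram $E_0e_iT_0$ is null whenever strands $i$ and $i+1$ have
  opposite directions. It has $c+1$ left cusps, so
  \begin{equation}
    \label{eq:error}
    q^{N-1}\br{E_0e_iT_0}\succeq1-c .
  \end{equation}

  If two adjacent strands have the same direction, then the third passes
  over both or under both, and $X_1\simeq X_2$. So assume that the
  directions alternate. The middle crossing of $X_i$ is then between the
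  equally directed strands $1$ and $3$. Making it positive turns $X_1$
  and $X_2$ into the two sides of a Legendrian triple point move, and we
  call their common complex $Z$. Write $\Kos(Y)$ for the cone of
  $x_1-x_3$ on $Y$. At the middle crossing, \eqref{eq:skein} gives
  triangles
  \[
    \Kos(\nu_i\nu_i)\longrightarrow Z\longrightarrow q^2X_i[2],
    \qquad i=1,2.
  \]
  The map \eqref{eq:k} commutes with dots up to homotopy, so it extends
  to a map $\Kos(\one)\to\Kos(\nu_i\nu_i)$. Let $g_i:\Kos(\one)\to Z$ be
  the composite, of bidegree $(2,-2)$. Its cone is built from a bounded
  shift of $X_i$ and four bounded shifts of $q^{N-1}e_i$. In view of
  \eqref{eq:error}, it suffices to prove that $g_1$ and $g_2$ are
  nonzero multiples of each other up to homotopy.

  The closure of $Z$ is a negative Hopf link, in a diagram of writhe
  $-1$. By F1 and F2, the complex $\Hom(\one,Z)$ is equivalent to
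  $q^{2(N-1)}$ times the closure of
  \[
    \nu\nu\simeq[\,\one\to q^{-1}B\to q^{-3}B\,].
  \]
  After closing up, the first map is onto and the second is zero. The
  closure of $B$ is one-dimensional in its lowest degree $3-2N$. Hence
  $\Hom(\one,Z)$ has no cohomology in homological degree $1$, and it is
  one-dimensional in bidegree $(2,-2)$. By the first of these facts, the
  class of $g_i$ is determined by its restriction to $\one$. This
  restriction is nonzero. Indeed, set $u=1$, and give strands $1$ and $3$
  one color and strand $2$ another. On this summand, both $k$ and the
  inclusion $\one\to\sigma$ at the middle crossing are isomorphisms. This
  proves (a).

  For (b), part (a) lets us choose the heights. If the two arcs that
  meet at the right cusp are interlaced, move their two adjacent
  endpoints very close together. Their crossing is then next to the
  cusp, and $ET$ has a kink.

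  Otherwise one of the two arcs, say $A$, does not enclose the other.
  Let $b$ be the endpoint of $A$ at the right cusp, and $a$ its other
  endpoint. Move all the endpoints enclosed by $A$ very close to $a$,
  and keep the rest fixed. Each arc that crosses $A$ has exactly one
  enclosed endpoint, so its crossing with $A$ approaches $a$. The branch
  of $A$ ending at $b$ is now free of crossings. The right cusp joins it
  to a strand outside $A$, so $ET$ has a zigzag.
\end{proof}

We can now lift one half of Rutherford's theorem \cite{Ru} from the
HOMFLY polynomial to homology. The cases in the proof follow the
division of crossings into switches, departures and returns in
\cite{NS}.

\begin{prop}
  \label{prop:ruling}
  If a front of $\Lambda$ has no oriented ruling, then
  $C(\Lambda)\succeq\tb(\Lambda)+1$.
\end{prop}

\begin{proof}
  Let $T$ be the part of the front to the right of a vertical line, let
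  $\pi$ be a pairing on that line, and let $E$ be a standard diagram for
  $\pi$. We claim that $ET$ is null unless $\pi$ extends to an oriented
  ruling of $T$. The proposition is the case in which $T$ is the whole
  front.

  We use induction on the number of cusps and crossings of $T$. If $T$
  is empty, the empty ruling extends $\pi$. Otherwise, suppose that $\pi$
  does not extend, and consider the leftmost cusp or crossing of $T$. By
  Lemma~\ref{lem:standard}(a), we are free to choose $E$.

  A left cusp can be absorbed into $E$, and induction applies. At a
  right cusp whose strands are not paired, use
  Lemma~\ref{lem:standard}(b). At a right cusp whose strands are paired,
  a circle splits off. The circle has one left cusp and its complex is
  $\succeq-1$, while the rest of the diagram is null by induction. At a
  crossing whose strands are paired with each other, there is a kink.

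  There remains a crossing between two different arcs. Let $\pi'$ be the
  pairing obtained by following the strands through it, and let $T'$ be
  the rest of $T$. Then $\pi'$ does not extend over $T'$, so $E'T'$ is
  null for every standard diagram $E'$ of $\pi'$. The two arcs are
  interlaced in exactly one of $\pi$ and $\pi'$. Take the two adjacent
  endpoints very close together.
  \begin{itemize}
  \item Suppose that the arcs are not interlaced in $\pi$, so that we may
    take $E'=E\nu$. If the crossing is negative, then $ET=E'T'$. If it is
    positive, then a switch is permitted, so $\pi$ does not extend over
    $T'$ either. Thus $ET'$ and $E\nu T'$ are both null, and
    \eqref{eq:skein} shows that $E\sigma T'$ is null.
  \item Suppose that the arcs are interlaced in $\pi$, so that we may take
    $E=E'\nu$. If the crossing is positive, then it cancels $\nu$, and
    $\br{ET}\simeq\br{E'T'}$. If it is negative, then $ET=E'\nu\nu T'$.
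    By \eqref{eq:k}, this complex is built from bounded shifts of
    $\br{E'T'}$ and $q^{N-1}\br{E'eT'}$. The diagram $E'eT'$ has one extra
    left cusp and is null by Lemma~\ref{lem:standard}(b), so $ET$ is null.
    \qedhere
  \end{itemize}
\end{proof}

\subsection{Closed surfaces}

We now prove Theorem~\ref{thm:mfw}. The manifold $X_K$ is a union of
balls glued along solid tori. We model this gluing by a derived tensor
product $\Omega\otimes^L_{\cD}M$, in which $M$ records satellites of $K$
and $\Omega$ records the handles. The surface will give a nonzero class
in this complex. We then recompute the complex from generators of $\cD$
that carry a full twist, and read off the estimate. We do not need, and
do not claim, that the complex is an invariant of $X_K$. From here on,
a tangle $T$ also stands for its complex $C(T)$.

Divide the strip into horizontal \textbf{lanes}. A \textbf{word} is a
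concatenation of letters. Each letter is a cup, a cap, a thick edge, or
a crossing of two equally directed strands, placed in one lane, with
horizontal strands elsewhere. A word without crossings is
\textbf{flat}. By F1, the category of flat words with given ends, and
foams between them, is equivalent to the tensor product of the web
categories of the lanes.

Let $\gamma$ be either a crossing of two adjacent lanes or a positive
full twist of each of some set of lanes. Filling the lanes with a
collection $a$ of directed strands turns $\gamma$ into an invertible
tangle $\gamma(a)$. If $v$ is a word from $a$ to $a'$, let $v^\gamma$ be
the same word with its lanes permuted by $\gamma$. The next lemma says
that foams slide through $\gamma$. Its method, checking an identity
after setting $u=1$, goes back to \cite{Bl,ETW}.

\begin{lem}
  \label{lem:slide}
  For flat words $v$ there are homotopy equivalences
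  \[
    \varphi_v:\gamma(a)\,v^\gamma\longrightarrow v\,\gamma(a')
  \]
  of bidegree $(0,0)$. Up to homotopy, they commute with all foams, and
  they satisfy $\varphi_{\one}=\mathrm{id}$ and
  $\varphi_{vy}=(v\varphi_y)\circ(\varphi_vy^\gamma)$.
\end{lem}

\begin{proof}
  For a cup, a cap or a crossing, let $\varphi$ be induced by the isotopy
  that slides the letter through $\gamma$. By F2, the resulting maps for
  tangle words commute with dots and with cobordisms inside the lanes.

  The inclusion $\one\to\sigma$ and the projection $\nu\to\one$ are
  nonzero multiples of saddle cobordism maps. Indeed, by F1 and F2 each
  lies in a one-dimensional space of homotopy classes, and the saddle
  maps are nonzero by F3. So we may choose $\varphi_B$ to complete
  $\varphi_{\one}$ and $\varphi_\sigma$ to an isomorphism of triangles.
  This choice commutes with the unzip and with the map $\sigma\to B[1]$;
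  here and below we omit quantum shifts. We define $\varphi$ on all words
  by the product formula.

  Since $\gamma(a)$ is invertible, conjugation by $\varphi$ defines a
  degree-preserving $R$-linear functor $\Psi$ on homotopy classes of maps
  between words. It fixes objects and respects concatenation. We must
  show that it fixes all foams.

  The zip spans the degree $1$ part of $\Hom(\one,B)$, so $\Psi$ rescales
  it. Its composite with the unzip is $\pm(x_1-x_2)$, which is nonzero
  and fixed. Hence the zip is fixed. Now $\varphi_{\one}$ and $\varphi_B$
  induce a sliding equivalence for $\nu$. It is proportional to
  $\varphi_\nu$, since $\nu$ and $\gamma(a)$ are invertible. Both commute
  with the nonzero map $\nu\to\one$, so they agree. Thus $\Psi$ also fixes
  the map $B\to\nu[1]$.

  Set $u=1$. Since $\Psi$ fixes dots, it acts on colored summands. At a
  colored thick edge, the two colors either stay on their sides or
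  exchange sides. In the first case, the unzip identifies the thick edge
  with $\one$. In the second, the maps $\sigma\to B[1]$ and $B\to\nu[1]$
  identify it, up to shift, with either crossing. So isomorphisms fixed
  by $\Psi$ take any colored flat word to a shift of a colored tangle in
  which the different colors lie in separate layers.

  Two such layered tangles with the same boundary colors are cobordant,
  lane by lane and layer by layer. By F3, this cobordism gives another
  isomorphism fixed by $\Psi$. Hence $\Psi$ fixes a nonzero element of
  each of the one-dimensional spaces in F3, and it is the identity on
  foams at $u=1$. A homogeneous element of a graded free $R$-module that
  vanishes at $u=1$ is zero, so $\Psi$ is the identity on foams over $R$.
\end{proof}

We next construct $\cD$, following the bar construction of \cite{GHW}
but spreading it along a diagram of $K$. Present $K$ as the closure of a
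braid $\beta_1\cdots\beta_r$, where the $\beta_j$ are elementary
crossings. After stabilizing, we may assume that the blackboard framing
is the given one. Thicken the strands of the braid to lanes.

From now on $s$ and $s'$ denote pairs of vectors in $\zz_{\geq0}^\ell$
whose difference is $\alpha$. Given $s=(m,n)$, fill each lane of the
$i$-th component with $m_i$ rightward strands above $n_i$ leftward ones.
Then $\beta_j$ becomes a tangle $\beta_j(s)$, and the closed braid
becomes $K(s)$. At the left end of the braid, select one lane from each
component. Let $\cW(s,s')$ be the category of flat words from $s$ to
$s'$ in these $\ell$ lanes. For $0\leq j\leq r$, let $\cW_j$ be the
category of flat words from $s$ to $s'$ in all the lanes, at the slice
of the braid that follows its first $j$ letters. The index $j$ is read
modulo $r+1$.

An object of $\cD$ is a pair $(s,w)$ with $w\in\cW(s,s)$. We think of
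$w$ as a pattern inserted in the selected lanes. For two objects $(s,w)$
and $(s',w')$, set $\beta_0(s)=w$ and $\beta_0(s')=w'$, and define
complexes
\[
  P_j(v,v')=\Hom\bigl(\beta_j(s)\,v',\;v\,\beta_j(s')\bigr),
  \qquad v\in\cW_{j-1},\quad v'\in\cW_j .
\]
These are bimodules. The bimodule $P_0$ lies in homological degree zero.
For $j\geq1$, Lemma~\ref{lem:slide} and the invertibility of
$\beta_j(s)$ show that $P_j$ has cohomology only in degree zero, and
they give a natural isomorphism
\begin{equation}
  \label{eq:diagonal}
  H^0P_j(v,v')\cong\Hom(v',v^{\beta_j}).
\end{equation}
We replace $P_j$ by the quasi-isomorphic subcomplex spanned by its
elements of negative degree and its cycles of degree zero.

The morphism complex in $\cD$ is the cyclic derived tensor product of
$P_0,\dots,P_r$ over $\cW_0,\dots,\cW_r$. Explicitly, it is the total
complex of the simplicial object with $p$-simplices
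\[
  \bigoplus_{(v_j^i)}\ \bigotimes_{j=0}^r\;
  P_j(v_{j-1}^0,v_j^p)\otimes\Hom(v_j^0,v_j^1)\otimes\dots\otimes
  \Hom(v_j^{p-1},v_j^p).
\]
Its faces compose adjacent factors, for all $j$ at once. All of these
modules are free, because $R$ is a principal ideal domain.

To compose two $p$-simplices, concatenate their words and foams. Two
elements $f\in P_j(v,v')$ and $g\in P_j(y,y')$ compose to
$(vg)\circ(fy')$. This operation is associative and unital, and it
commutes with faces and degeneracies by the interchange law for foams.
The Eilenberg--Zilber shuffle map therefore makes $\cD$ a dg category,
concentrated in homological degrees at most zero.

Let $\Tw\cD$ be the dg category of finite one-sided twisted complexes
over $\cD$, with quantum shifts allowed. A foam $w\to w'$ in $\cW(s,s)$
gives a morphism of $\cD$, by taking every $v_j$ to be the empty word.
Hence any bounded complex $w$ over $\cW(s,s)$ gives an object $(s,w)$ of
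$\Tw\cD$. Morphisms between such objects are given by the same formula,
with $P_0$ now a complex.

Let $\tau$ be the positive full twist in each selected lane. Let $\cH$ be
the $\ell$-fold tensor product of the horizontal trace of F4, restricted
to the objects $(s,w)$.

\begin{lem}
  \label{lem:hom}
  Let $w,w'$ be flat, and let $\epsilon\in\{0,1\}$. The cohomology in
  degree $-j$ of the morphism complex from $(s,\tau^\epsilon w)$ to
  $(s',\tau^\epsilon w')$ is the Hochschild homology $\HH_j$ of
  $\cW(s,s')$ with coefficients in the bimodule
  $(v,v')\mapsto\Hom(wv',vw')$. In particular, it vanishes for $j<0$. For
  each $\epsilon$, the degree zero cohomology of these objects forms a
  category isomorphic to $\cH$.
\end{lem}

\begin{proof}
  By \eqref{eq:diagonal}, each $P_j$ with $j\geq1$ is quasi-isomorphic to
  the diagonal bimodule, with two lanes exchanged. Applying
  Lemma~\ref{lem:slide} to $\tau$ shows that $P_0$ has cohomology
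  $\Hom(wv',vw')$, in degree zero. The derived tensor product with a
  diagonal bimodule changes nothing. Following each component once around
  the closed braid therefore leaves the stated Hochschild complex.

  Its $\HH_0$ is by definition the morphism space of $\cH$. The two
  compositions agree because the maps $\varphi$ are multiplicative.
\end{proof}

There are two modules over $\cD$. First, let $M(s,w)$ be the complex of
the closure of $w\,\beta_1(s)\cdots\beta_r(s)$. The factors of a
$0$-simplex glue to a foam in the thickened annulus, and so they give a
map between these complexes. The two faces of a $1$-simplex give
isotopic foams. Letting the higher simplices act by zero, we obtain a
covariant dg module $M$.

Second, close up the $\ell$ lanes of $w$ separately in the plane, and
let $\Omega(s,w)$ be the $R$-linear dual of the resulting state space.
This is a contravariant module over $\cH$. It becomes a dg module over
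$\cD$ through the functor $\cD\to H^0\cD=\cH$.

Both modules extend to $\Tw\cD$, where they are given by the same
descriptions on the objects $(s,w)$. Put $G_s=(s,\tau)$. Then
\begin{equation}
  \label{eq:values}
  M(s,\one)=C(K(s)),\qquad M(G_s)\simeq C(K^+(s)),\qquad
  \Omega(G_s)\succeq-\|\alpha\|^2 .
\end{equation}
To see the last estimate, note that the mirror image of the closed full
twist on the $i$-th lane is the $(m_i,n_i)$ copy of the Legendrian
unknot with $\tb=-1$. This copy has $\tb=-\alpha_i^2$, so F2 and
Lemma~\ref{lem:wu} apply.

We will compute with the objects $G_s$. A subcategory is \textbf{thick}
if it is closed under shifts in both gradings, cones and summands. For
$s=(m,n)$ and $s'=(m',n')$, write $s'\leq s$ if $n'\leq n$.

\begin{lem}
  \label{lem:generate}
  \begin{enumerate}
  \item[(a)] The object $(s,\one)$ lies in the thick subcategory
    generated by the $G_{s'}$ with $s'\leq s$.
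  \item[(b)] For all $s,s'$ there is a constant $C$, independent of $N$,
    such that $H^{-j}\Hom(G_s,G_{s'})$ lies in quantum degrees at least
    $-(j+1)C$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We begin with an observation about a single lane with fixed ends. For
  each matching of incoming with outgoing endpoints, choose a diagram
  without closed components or self-crossings, in which any two arcs
  cross at most once. We claim that these diagrams generate every web
  under shifts, cones and summands.

  Since $B$ is a shifted cone of $\one\to\sigma$, it is enough to
  generate tangles. Use induction on the number of crossings. By
  \eqref{eq:skein}, we may change crossings modulo diagrams with fewer
  crossings. Crossing changes turn any diagram into a stack of unknotted
  arcs and circles in separate layers. Apart from the circles, which only
  contribute direct sums of shifts, this stack is isotopic to a layered
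  version of the chosen diagram for the same matching. The chosen diagram
  has no more crossings than the original one, and the claim follows.

  For (a), we show by induction on $\sum n_i$ that $(s,\tau w)$ lies in
  the stated subcategory for every flat $w\in\cW(s,s)$. The same then
  holds for complexes $w$, and we take $w=\tau^{-1}$.

  Consider the $i$-th lane. If a matching joins the left end entirely to
  the right end, choose for it two permutation braids side by side, one
  rightward and one leftward. Otherwise, it pairs two points on the right
  end. Splitting off an innermost such pair, we may choose a diagram that
  factors through $m_i-1$ rightward strands above $n_i-1$ leftward ones.
  By the claim, it suffices to treat flat words $w$ that in each lane
  either consist of two braid-like webs side by side, or factor as $yv$
  through this smaller set of strands.

  If $w$ factors in some lane, then F4 and Lemma~\ref{lem:hom} show that
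  $(s,\tau w)$ is isomorphic to some $(s',\tau w')$ with $s'<s$, and
  induction applies. If $w$ consists of braid-like webs in every lane,
  then the same two results show that $(s,\tau w)$ is a summand of a sum
  of shifts of $G_s$.

  For (b), Lemma~\ref{lem:hom} identifies the group with
  $\HH_j(\cW(s,s'))$. Consider a lane with $2p$ endpoints. Bending and
  braiding its endpoints gives a quasi-equivalence from its complexes of
  webs to the complexes of webs with $p$ rightward strands at each end.
  For these ends we may choose permutation braids in the claim. So the
  latter category is generated by the braid-like webs with at most
  $\binom p2$ thick edges. By F1, foams between such webs have degree at
  least $-p(p-1)$.

  Hochschild homology is invariant under derived Morita equivalence
  \cite{Ke}, so we may compute it from these generators in each lane. The
  $j$-th term of the Hochschild complex is a sum of tensor products of
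  $j+1$ morphism spaces, which gives the bound.
\end{proof}

Now let $\Sigma$ be as in Theorem~\ref{thm:mfw}, and let $s=(m,n)$ record
its intersections with the cocores. After an isotopy, $\Sigma$ consists
of $\sum(m_i+n_i)$ parallel copies of the cores, together with a
connected surface $\Sigma_0\subset B^4$ bounded by $K(s)$. By F2, the
surface $\Sigma_0$ defines a class $\psi\in H^0M(s,\one)$. Capping off all
the circles with undotted disks defines an element
$\omega\in\Omega(s,\one)$. The class
\[
  [\omega\otimes\psi]\in H^0\bigl(\Omega\otimes^L_{\cD}M\bigr)
\]
has quantum degree $(1-N)\chi(\Sigma)=(N-1)(2g-2)$.

\begin{lem}
  \label{lem:nonzero}
  The class $[\omega\otimes\psi]$ is nonzero.
\end{lem}

\begin{proof}
  We may set $u=1$, since the bar complexes commute with this
  specialization. The \textbf{weight} of a coloring of the strands $s$
  records, for each selected lane and each color, the number of rightward
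  strands of that color minus the number of leftward ones.

  By F3, the category $\cW(s,s')$ is now semisimple. It has one simple
  object for each pair of colorings of $s$ and $s'$ with equal weights,
  and simple objects with matching colors concatenate to simple objects.
  Its higher Hochschild homology therefore vanishes, with any
  coefficients. By Lemma~\ref{lem:hom}, which specializes to $u=1$ with
  the same proof, $\cD$ is quasi-equivalent to $\cH$.

  The same description shows that $\cH$ is semisimple, with one simple
  object $S_\lambda$ for each weight $\lambda$. The summand of $(s,\one)$
  given by a coloring is the simple object of its weight. Consequently
  \[
    H^*\bigl(\Omega\otimes^L_{\cD}M\bigr)=
    \bigoplus_\lambda\;\Omega(S_\lambda)\otimes H^*M(S_\lambda).
  \]

  Let $p_\zeta$ be the idempotent of $(s,\one)$ that gives every strand
  the color $\zeta$. Since $\Sigma_0$ is connected, F3 shows that
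  $\psi=\sum_\zeta p_\zeta\psi$, with every term nonzero. It also shows
  that $\omega p_\zeta\neq0$. The weight of $p_\zeta$ is $\alpha$ in the
  color $\zeta$ and zero in all other colors. Because $\alpha\neq0$, these
  $N$ weights are distinct. So the nonzero terms
  $\omega p_\zeta\otimes p_\zeta\psi$ lie in different summands and cannot
  cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mfw}]
  Let $\cG$ be the full subcategory of $\Tw\cD$ on the finitely many
  objects $G_{s'}$ with $s'\leq s$. Let $\cG'$ be obtained from it by
  adding $(s,\one)$. The inclusions give maps
  \[
    \Omega\otimes^L_{\cG}M\longrightarrow\Omega\otimes^L_{\cG'}M
    \longrightarrow\Omega\otimes^L_{\Tw\cD}M
    \longleftarrow\Omega\otimes^L_{\cD}M .
  \]
  The outer two are quasi-isomorphisms by Morita invariance; for the
  first we use Lemma~\ref{lem:generate}(a). The class
  $[\omega\otimes\psi]$ is defined in the second and fourth complexes, with
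  the same image in the third. By Lemma~\ref{lem:nonzero}, the group
  $H^0(\Omega\otimes^L_{\cG}M)$ is therefore nonzero in quantum degree
  $(N-1)(2g-2)$.

  Filter the bar complex for this tensor product by length. Then, for
  some $p\geq0$ and some $s_0,\dots,s_p\leq s$, the complex
  \[
    \Omega(G_{s_p})\otimes\Hom(G_{s_{p-1}},G_{s_p})\otimes\dots\otimes
    \Hom(G_{s_0},G_{s_1})\otimes M(G_{s_0})
  \]
  has nonzero cohomology in bidegree $(p,(N-1)(2g-2))$. By the K\"unneth
  theorem over $R$, its factors have nonzero cohomology in bidegrees
  whose homological parts add up to at least $p$ and whose quantum parts
  add up to at most $(N-1)(2g-2)$.

  The homological degrees of the two outer factors add up to at most some
  $h$, which depends only on the crossing numbers of finitely many
  diagrams and not on $N$. The inner factors have cohomology only in
  degrees at most zero. Hence $p\leq h$, and each inner factor contributes
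  in homological degree at least $-h$. By Lemma~\ref{lem:generate}(b), the
  total quantum degree of the inner factors is bounded below independently
  of $N$. Together with \eqref{eq:values}, this gives
  \[
    (N-1)(2g-2)\;\geq\;d_N\bigl(K^+(s_0)\bigr)-N\|\alpha\|^2-C
  \]
  for a constant $C$ independent of $N$, as required.
\end{proof}

It remains to compare the two estimates.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Make $\Sigma$ transverse to the cocores, and let $K$ be $\Lambda$ with
  the framings $\tb(\Lambda_i)-1$. Then $X_K=X_\Lambda$, and $K^+(s')$ is
  the smooth type of the copy $\Lambda(s')$. Suppose that none of the
  finitely many copies appearing in Theorem~\ref{thm:mfw} has an oriented
  ruling. By Proposition~\ref{prop:ruling} and \eqref{eq:copy}, there is a
  constant $C'$ such that all of them satisfy
  \[
    d_N(\Lambda(s'))\geq N\bigl(\alpha\cdot\alpha+\|\alpha\|^2+1\bigr)-C'.
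  \]
  Letting $N\to\infty$ in Theorem~\ref{thm:mfw} gives
  $2g-2\geq\alpha\cdot\alpha+1$, contrary to the hypothesis.
\end{proof}

The same argument, with Lemma~\ref{lem:wu} in place of
Proposition~\ref{prop:ruling}, gives \eqref{eq:adj}.

\begin{proof}[Proof of Corollary~\ref{cor:rep}]
  By \eqref{eq:adj} we have $r(\Lambda)=0$. Theorem~\ref{thm:main} gives a
  copy $\Lambda(m,n)$ with $m-n=\alpha$ and an oriented ruling. Its
  $2$-graded ruling polynomial is thus positive at every positive real
  number.

  This copy is the satellite of $\Lambda$ by the trivial braid with $m$
  even and $n$ odd strands. Let $\mathbb{F}$ be a finite field, and let $V$
  be the $\zz/2$-graded $\mathbb{F}$-vector space with even dimension $m$
  and odd dimension $n$. By \cite[Theorem~A]{LR}, the value of the ruling
  polynomial at $|\mathbb{F}|^{1/2}-|\mathbb{F}|^{-1/2}$ is a positively
  weighted count of certain pairs. Each pair consists of a differential on
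  $V$ and a $2$-graded representation $\alg\to\End(V)$. So such a pair
  exists. The complex $V$ has Euler characteristic $\alpha\neq0$, so its
  identity map is not a boundary. Hence $1$ is not a boundary in $\alg$.
\end{proof}

\end{document}
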